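# A short proof of Bôcher's theorem for Lévy operators with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak proved that a nonnegative distributional supersolution of a Lévy operator with Lipschitz drift extends across a compact polar set and has a Poisson–Green representation. We give short proofs of both assertions. Each rests on the inequality $L\Phi(v)\ge\Phi'(v)Lv$ for convex $\Phi$, applied only to smooth functions. The extension theorem follows from explicit test functions and Fatou's lemma, and no longer needs the strong Feller hypothesis. The representation follows from a trace inequality.

## 1. Setting and results

Let $Z$ be a Lévy process in $\mathbb R^d$, $d\ge1$, with generator
$$Af=-l\cdot\nabla f+\tfrac12\operatorname{Tr}(QD^2f)+\int\big(f(\cdot+y)-f-y\cdot\nabla f\,\mathbf 1_{|y|<1}\big)\,\nu(dy),$$
and let $A^*$ be the generator of $-Z$. Let $b:\mathbb R^d\to\mathbb R^d$ be bounded and Lipschitz. Fix a Borel version of $\operatorname{div}b$ bounded by $\kappa_0=\|\operatorname{div}b\|_\infty$. Put
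$$L=A-b\cdot\nabla,\qquad \hat L=A^*+b\cdot\nabla,\qquad L^*=\hat L+\operatorname{div}b .$$
The operators $L$ and $\hat L$ generate the Feller processes
$$X^x_t=x+Z_t-\int_0^tb(X^x_s)\,ds,\qquad Y^x_t=x-Z_t+\int_0^tb(Y^x_s)\,ds .$$

A Borel set is *polar* if, from every starting point, $X$ almost surely does not visit it at any time $t>0$. "Q.e." means outside a polar set. "A.e." and "version" refer to Lebesgue measure. A Borel function $f$ is *finely continuous* at $x$ if $f(X^x_t)\to f(x)$ a.s. as $t\downarrow0$.

For a Borel function $u$ on $\mathbb R^d$, set
$$\|u\|_W=\int_W|u|\,dx+\int_W\int|u(x+y)|\,(1\wedge|y|^2)\,\nu(dy)\,dx .$$
Call $u$ *admissible* in an open set $D$ if $\|u\|_W<\infty$ for all open $W\Subset D$. Then $\langle Lu,\eta\rangle=\int uL^*\eta$ defines a distribution in $D$. By Fubini's theorem, every function in the class $\mathscr T_\nu(D)\cap L^1_{loc}(\mathbb R^d)$ of [10] is admissible.

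**Standing assumptions.** The set $D$ is bounded and open, $K\subset D$ is compact and polar, and $\lambda$ is a signed Radon measure on $D$. The function $u:\mathbb R^d\to[0,\infty)$ is admissible in $D$; if $\nu=0$, we assume only $u\in L^1_{loc}(D\setminus K)$. Finally,
$$-Lu+\lambda\ge0\quad\text{in }\mathscr D'(D\setminus K).\tag{1}$$
Let $\mu_0$ be the positive measure in (1), extended by zero to $K$.

**Theorem 1.** *We have $u\in L^1_{loc}(D)$, the measure $\mu_0$ is Radon on $D$, and*
$$-Lu+\lambda=\mu_0+\sigma_K\quad\text{in }\mathscr D'(D),$$
*where $\sigma_K$ is a finite measure on $K$ with $\sigma_K\ge\lambda|_K$. In particular, $\sigma_K\ge0$ if $\lambda^-(K)=0$.*

For open $V$, let $\tau_V=\inf\{t>0:X_t\notin V\}$, and let $\hat\tau_V$ be the same time for $Y$. With $e_t=\exp\int_0^t(\operatorname{div}b(Y_s)-\kappa)\,ds$, put
$$G_V^\kappa f(x)=\mathbb E_x\int_0^{\tau_V}e^{-\kappa t}f(X_t)\,dt,\qquad \hat G_V^\kappa f(y)=\mathbb E_y\int_0^{\hat\tau_V}e_t\,f(Y_t)\,dt,$$
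$$H_V^\kappa f(x)=\mathbb E_x\big[e^{-\kappa\tau_V}f(X_{\tau_V});\ \tau_V<\infty\big].$$
We omit $V$ when $V=\mathbb R^d$. The standing hypothesis of [10] is the strong Feller property:

**(H)** For $\kappa>\kappa_0$ and bounded Borel $f$, the functions $G^\kappa f$ and $\hat G^\kappa f$ are continuous.

Under (H), $G_V^\kappa$ acts on measures through the Green function, recalled in Section 4.

**Theorem 2.** *Assume (H). Then $u$ has a version $\tilde u\ge0$ that is finite and finely continuous q.e. in $D$, and for every $\kappa>\kappa_0$ and open $V\Subset D$,*
$$\tilde u=H_V^\kappa\tilde u+G_V^\kappa\mu_0+G_V^\kappa\sigma_K-G_V^\kappa\lambda+\kappa G_V^\kappa u\quad\text{q.e. in }V.$$

**Theorem 3.** *Assume (H), and assume that $\mathbb P_x(\tau_V<\infty)=1$ for all open $V\Subset D$ and $x\in V$. Then $G^0_V\lambda^+\in L^1(V)$ for every such $V$, and*
$$N=D\setminus\bigcup_{V\Subset D}\{x\in V:G_V^0\lambda^+(x)<\infty\}$$
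*is polar. There is a version $\hat u$ of $u$, with values in $[0,\infty]$, such that at every point of every open $V\Subset D$,*
$$\hat u+G_V^0\lambda^+=H_V^0\hat u+G_V^0(\mu_0+\sigma_K+\lambda^-)\ \ge\ \Big(\inf_{D\setminus V}\hat u\Big)\,\mathbb P_\cdot(\tau_V<\tau_D).\tag{2}$$
*It is finely continuous at each $x$ such that $G_V^\kappa\lambda^+(x)<\infty$ for some $V\ni x$ and some $\kappa\ge0$, in particular on $D\setminus N$. Formula (2) remains true if $\hat u$ is set to $0$ on $N$.*

### Previous results

For the Laplacian, the theorem goes back to Bôcher [3]. Brezis and Lions [4] treated supersolutions, and Dupaigne and Ponce [7] treated singular sets of zero capacity. Li, Wu and Xu [14] proved it for $(-\Delta)^s$, and Li, Liu, Wu and Xu [12] allowed a drift when $s>1/2$.

The general result is due to Klimsiak [10]. Under (H), Theorems 1 and 2 are his Theorem 6.6, and Theorem 3 is his Theorem 7.4. His is the only proof I know in this generality. Dunst and Klimsiak [6] use the same method for semilinear equations with stable operators. Li, Wang and Xie [13] treat a point singularity for $-\Delta+(-\Delta)^s$, assuming nonnegativity only in the ball.

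### What is new

The proof in [10] obtains Theorem 1 from a representation of $u$, built by several nested limits. It uses:

- a compactness theorem for excessive functions and regularization of supermedian functions;
- existence and uniqueness of the Riesz decomposition;
- the $L^p$ theory of killed semigroups and the strong Feller property of killed resolvents;
- a separate proof that probabilistically harmonic functions are distributional solutions.

None of these is used here. The proof of Theorem 1 involves no Green function and no approximation of $u$. The proof of Theorem 2 adds one estimate (Lemma 7) and one mollification to the basic properties of Green functions.

Two hypotheses also disappear. Theorem 1 does not need (H), and the condition $G_V^0\lambda^+\in L^1(V)$, assumed in [10, Theorem 7.4], is now a conclusion.

Several ideas are borrowed. The convexity inequality is Kato's [9]. Cutting off with a convex function of a barrier goes back to [4]. The smoothing in Lemma 5 is in the spirit of Krylov's shaking of coefficients [11]. The commutator argument in Lemma 8 is that of Friedrichs [8] and DiPerna–Lions [5], and is also used in [10].

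### Two corrections to the printed statements

Both examples below have $L=\Delta$, $d=3$ and $K=\{0\}$.

1. In [10], $\sigma_K\ge0$ is asserted for every $\lambda$. But (1) does not involve $\lambda|_K$, and $u=0$, $\lambda=-\delta_0$ gives $\sigma_K=-\delta_0$. The correct general assertion is $\sigma_K\ge\lambda|_K$.
2. Green potentials must include any mass at boundary points of $V$ that are irregular for $Y$. For $u=|x|^{-1}$, $\lambda=0$ and $V=B_1\setminus\{0\}$, we have $H_V^0u=1\ne u$, although $(\mu_0+\sigma_K)(V)=0$. We therefore integrate over $\overline V$. If such points carry no mass, this is the integral over $V$ written in [10].

## 2. Elementary facts

Let $\rho_\varepsilon$ be a standard mollifier supported in the ball of radius $\varepsilon$.

**Convexity.** If $v\in C_b^2$ and $\Phi$ is smooth and convex, then
$$L\Phi(v)\ge\Phi'(v)Lv,\qquad \hat L\Phi(v)\ge\Phi'(v)\hat Lv.\tag{3}$$
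Indeed, $\Phi''(v)\,Q\nabla v\cdot\nabla v\ge0$, and $\Phi(t)-\Phi(s)\ge\Phi'(s)(t-s)$.

**Tails.** Let $\eta\in C_c^\infty(W)$. Splitting the jumps at a radius smaller than $\operatorname{dist}(\operatorname{supp}\eta,W^c)$ gives
$$\int|v|\,|L^*\eta|\le C_\eta\|v\|_W.\tag{4}$$
Also $\|v\|_W\le C\|v\|_{L^1(\mathbb R^d)}$. If $v=0$ on $W$ and $\|v\|_W<\infty$, then Fubini's theorem gives
$$Lv=\int v(\cdot+y)\,\nu(dy)\ \text{ in }W,\qquad \|Lv\|_{L^1(F)}\le C_F\|v\|_W\ \text{ for compact }F\subset W.\tag{5}$$

**Time reversal.** Fix $t>0$. The process $\check Z_s=Z_{t-}-Z_{(t-s)-}$, $0\le s<t$, has the law of $Z$ [1, Lemma II.2]. The reversed path $s\mapsto X^x_{(t-s)-}$ solves the equation for $Y$, with noise $\check Z$ and starting point $X^x_{t-}$. For each noise path, $X-Z$ solves a Lipschitz ordinary differential equation. Hence $x\mapsto X^x_{t-}$ and $x\mapsto X^x_t$ are bi-Lipschitz bijections of $\mathbb R^d$.

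**Lemma 4.** *The set $K$ is Lebesgue null. For a.e. $y$, almost surely, $\inf_{s<t}\operatorname{dist}(Y^y_s,K)>0$ for all $t$.*

*Proof.* By polarity and Fubini's theorem, there is a noise path for which $X_1^x\notin K$ for a.e. $x$. Thus $K$ is a Lipschitz image of a null set, and is null.

Let $x\notin K$, and let $T$ be the increasing limit of the times at which $X^x$ first comes within $1/n$ of $K$. Then $T>0$, and quasi-left-continuity gives $X_T^x\in K$ a.s. on $\{T<\infty\}$. So $T=\infty$ a.s., which is the second assertion for $X$. Time reversal preserves null sets of starting points, so Fubini's theorem transfers it to $Y$. ∎

## 3. Proof of Theorem 1

We may assume $K\neq\emptyset$. Fix $\alpha>\max(\operatorname{Lip}b,\kappa_0)$.

**Lemma 5 (barriers).** *There are functions $w_n\in C_b^\infty(\mathbb R^d)$ such that $w_n>0$, $w_n\ge1$ near $K$, $\hat Lw_n\le\alpha w_n$, and $w_n\to0$ a.e.*

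*Proof.* Put
$$f_n=(2-n\operatorname{dist}(\cdot,K))^+,\qquad g_n(x)=\mathbb E\sup_{t\ge0}e^{-\alpha t}f_n(Y_t^x).$$
Then $f_n\le g_n\le2$, and $g_n\to0$ a.e. by Lemma 4. The Markov property gives $\mathbb Eg_n(Y_t^x)\le e^{\alpha t}g_n(x)$. By Gronwall's inequality,
$$|Y_t^{x+z}-Y_t^x|\le e^{\alpha t}|z|,\qquad |Y_t^{x+z}-Y_t^x-z|\le(e^{\alpha t}-1)|z|.$$
The first bound shows that $g_n$ is $n$-Lipschitz. The second then gives, for $|z|\le n^{-2}$,
$$\mathbb Eg_n(Y_t^x+z)\le e^{\alpha t}g_n(x+z)+(e^{\alpha t}-1)/n .$$
Averaging in $z$, we see that $w_n=g_n*\rho_{n^{-2}}+1/n$ satisfies $\mathbb Ew_n(Y_t^x)\le e^{\alpha t}w_n(x)$. Differentiating at $t=0$ gives $\hat Lw_n\le\alpha w_n$. The remaining properties follow from $g_n\le w_n\le g_n+2/n$. ∎

**Lemma 6 (test functions).** *Let $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$. There are $\phi_n\in C_c^\infty(D\setminus K)$ such that*
$$0\le\phi_n\le\eta,\qquad L^*\phi_n\ge-(\alpha\eta-\hat L\eta)^+,\qquad \liminf_nL^*\phi_n\ge L^*\eta\ \text{ a.e.}$$

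*Proof.* Choose smooth convex $\Phi_n$ with $\Phi_n=0$ on $(-\infty,0]$ and $\Phi_n'=1$ on $[1/n,\infty)$. Set
$$\phi_n=\Phi_n(\eta-w_n),\qquad\theta_n=\Phi_n'(\eta-w_n)\in[0,1].$$
Then $0\le\phi_n\le\eta$, $\phi_n$ vanishes near $K$, and $\phi_n\to\eta$ a.e. By (3) and Lemma 5,
$$L^*\phi_n\ge\theta_n(\hat L\eta-\alpha w_n)+(\operatorname{div}b)\,\phi_n.\tag{6}$$
Convexity gives $\phi_n\le\theta_n(\eta-w_n)$, and $\operatorname{div}b\ge-\alpha$. So the right side of (6) is at least $\theta_n(\hat L\eta-\alpha\eta)$. This proves the lower bound.

At a.e. point of $\{\eta>0\}$, we have $\theta_n=1$ for large $n$, and the right side of (6) tends to $L^*\eta$.

If $\eta(x)=0$, then $\phi_n$ vanishes near $x$, so $L^*\phi_n(x)=\int\phi_n(x-y)\,\nu(dy)$. By Fubini's theorem and Fatou's lemma, for a.e. such $x$ the lower limit is at least $\int\eta(x-y)\,\nu(dy)$. This integral equals $L^*\eta(x)$ a.e. on $\{\eta=0\}$, because $\nabla\eta$ and $D^2\eta$ vanish a.e. there. ∎

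*Proof of Theorem 1.* Testing (1) with $\phi_n$ gives
$$\int uL^*\phi_n\le\int\phi_n\,d\lambda\le\int_{D\setminus K}\eta\,d\lambda^+.$$
By Lemma 6 and Fatou's lemma,
$$\int uL^*\eta\le\int_{D\setminus K}\eta\,d\lambda^+\qquad\text{whenever }u\,(\alpha\eta-\hat L\eta)^+\in L^1.\tag{7}$$
The function $(\alpha\eta-\hat L\eta)^+$ is bounded and vanishes where $\eta=0$. So, if $u\in L^1_{loc}(D)$, then (7) applies to every $\eta$. It says that
$$m=-Lu+\lambda^+|_{D\setminus K}$$
is a positive distribution in $D$, hence a positive Radon measure. Thus $-Lu+\lambda$ is a Radon measure on $D$. Its restriction to $D\setminus K$ is $\mu_0$, and its restriction to $K$ is $\sigma_K=m|_K+\lambda|_K$.

It remains to show that $u$ is integrable near $K$ when $\nu=0$. In that case $Q\ne0$, since otherwise $X$ would be a deterministic bijective flow, which has no nonempty polar set. Choose $\xi$ such that $\frac12\xi\cdot Q\xi+(l+b)\cdot\xi\ge\alpha+1$ everywhere. Take $\eta$ equal to a positive multiple of $e^{\xi\cdot x}$ near $K$. Near $K$ we then have $(\alpha\eta-\hat L\eta)^+=0$ and $L^*\eta\ge\eta$. So (7) applies to this $\eta$, and shows that $u\eta$ is integrable near $K$. ∎

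**Remark.** If $u$ is admissible in $D$, Theorem 1 needs $u\ge0$ only in $D$, and it allows a term $cu$ with $c$ locally bounded. Apply it to $u^+$ and absorb $cu$ and $Lu^-$ into $\lambda$. Both are locally integrable, the latter by (5), so neither charges $K$.

## 4. Standard facts about Green functions

From now on assume (H), and let $\kappa>\kappa_0$. This section recalls the classical background needed to interpret Theorem 2. None of it involves $u$.

Time reversal and Liouville's formula for the Jacobian of a flow give the duality $\int gG^\kappa f=\int f\hat G^\kappa g$. If $B$ is null, then $G^\kappa\mathbf 1_B$ and $\hat G^\kappa\mathbf 1_B$ therefore vanish a.e., and by (H) they vanish everywhere. So neither process spends any time in a null set. This has three consequences.

**(F1)** *An inequality between finely continuous functions that holds a.e. on a finely open Borel set holds everywhere on it.* Here a set is finely open if $X$, started in it, a.s. stays in it for a positive time. An open set minus a polar set is an example.

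**(F2)** *If $f=g$ a.e. in $\mathbb R^d$ and q.e. in $\overline V$, then $H_V^\kappa f=H_V^\kappa g$ in $V$, also for $\kappa=0$.* Indeed, $X_{\tau_V}$ can lie outside $\overline V$ only after a jump. The process a.s. never jumps into a given null set $B$, since by the compensation formula
$$\mathbb E_x\sum_{t:\,X_t\ne X_{t-}}e^{-\kappa t}\mathbf 1_B(X_t)=G^\kappa[\nu(B-\cdot)](x)=0.$$

Call $s\ge0$ *excessive in $V$* if $\mathbb E_x[e^{-\kappa t}s(X_t);t<\tau_V]\uparrow s(x)$ as $t\downarrow0$, for all $x\in V$. For $f\ge0$, the Markov property shows that $G_V^\kappa f$, $H_V^\kappa f$, $G_V^0f$ and $H_V^0f$ are examples.

**(F3)** *A function excessive in $V$ is finely continuous there. If it is finite a.e., it is finite q.e.* See [2, II.4.2 and II.3.5]. These references give polarity of $\{s=\infty\}$ for the killed process, which implies polarity for $X$. Indeed, a visit to this null set cannot occur by a jump, so it would be a visit by the killed process restarted at a slightly earlier rational time.

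**The Green function.** The function $G_V^\kappa(\cdot,y)$ is the unique function excessive in $V$ such that
$$\int_Vf(x)\,G_V^\kappa(x,y)\,dx=\hat G_V^\kappa f(y)\qquad(f\ge0).$$
For $y\in V$, it exists by [2, VI.1.4 and VI.1.16]. For $y\notin V$, it is the increasing limit of $\mathbb E_y[e_tG_V^\kappa(\cdot,Y_t);t<\hat\tau_V]$ as $t\downarrow0$. This limit is zero unless $y$ is a boundary point with $\hat\tau_V>0$ a.s., that is, an irregular point.

For a measure $\gamma$, put $G_V^\kappa\gamma=\int_{\overline V}G_V^\kappa(\cdot,y)\,\gamma(dy)$. For $\gamma\ge0$ this function is excessive in $V$, and
$$\int_VG_V^\kappa\gamma\le\frac{\gamma(\overline V)}{\kappa-\kappa_0},\tag{8}$$
$$G^\kappa\gamma=H_V^\kappa G^\kappa\gamma+G_V^\kappa\gamma\quad\text{in }V,\tag{9}$$
$$(\kappa-L)G^\kappa\gamma=\gamma\quad\text{in }\mathscr D'(\mathbb R^d),\ \text{ if $\gamma$ is finite}.\tag{10}$$
Inequality (8) follows from $e_t\le e^{-(\kappa-\kappa_0)t}$. Identity (10) follows by integrating Dynkin's formula $\hat G^\kappa(\kappa-L^*)\eta=\eta$ against $\gamma$.

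Identity (9) is Hunt's formula. It follows from his switching identity [2, VI.1.16],
$$H_V^\kappa[G^\kappa(\cdot,y)](x)=\mathbb E_y\big[e_{\hat\tau_V}G^\kappa(x,Y_{\hat\tau_V});\ \hat\tau_V<\infty\big].$$
With the strong Markov property of $Y$, this gives (9) for $\gamma=\delta_y$ and a.e. $x$, hence for all $x\in V$ by (F1). Now integrate in $y$. Formula (9) also shows that $G_V^\kappa(f\,dy)=G_V^\kappa f$.

For $0\le a\le\kappa_0$, potentials are defined by the resolvent equation $G_V^a\gamma=(I+(\kappa-a)G_V^a)G_V^\kappa\gamma$. Potentials of positive measures increase with $V$ and decrease with the parameter.

## 5. Proof of Theorem 2

Fix $\kappa>\kappa_0$ and drop it from the notation. Let $U\Subset W\Subset D$ be open, and choose $\psi\in C_c^\infty(W)$ with $\mathbf 1_U\le\psi\le1$. Dynkin's formula reads
$$v=H_Uv+G_U(\kappa-L)v\quad\text{in }U,\qquad v\in C_c^\infty(\mathbb R^d).\tag{11}$$
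The obstacle to extending it to rough $v$ is that the exit distribution may be singular. The next lemma controls that term.

**Lemma 7 (trace inequality).** *There is a constant $C$ such that, for all $v\in C_c^\infty(\mathbb R^d)$,*
$$\int_UH_U|v|\le C\Big(\|v\|_W+\int\psi\,|Lv|\Big).$$

*Proof.* Let $v_\delta=\sqrt{v^2+\delta^2}-\delta$, so that $v_\delta\in C_c^\infty$ and $0\le v_\delta\le|v|$. By (3), the function $g=Lv_\delta+|Lv|$ is nonnegative. By (11), $H_Uv_\delta\le|v|+G_Ug$ in $U$. By (8),
$$(\kappa-\kappa_0)\int_UG_Ug\le\int\psi g=\int v_\delta L^*\psi+\int\psi|Lv|.$$
Apply (4) and let $\delta\downarrow0$. ∎

**Lemma 8 (mean value property).** *Let $h$ be a real Borel function on $\mathbb R^d$ with $\|h\|_W<\infty$ and $Lh=\kappa h$ in $\mathscr D'(W)$. Then $h$ has a version $h^*$ such that $H_U|h^*|\in L^1(U)$ and $h=H_Uh^*$ a.e. in $U$.*

*Proof.* We first find $v_n\in C_c^\infty(\mathbb R^d)$ such that $v_n\to h$ a.e. and
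$$\|v_n-h\|_W+\int\psi\,|Lv_n-Lh|\le2^{-n}.\tag{12}$$
Let $h_k$ equal $h$ on $W\cup\{x:|x|+|h(x)|\le k\}$ and $0$ elsewhere. It is integrable and has compact support. We have $\|h_k-h\|_W\to0$, and $Lh_k\to Lh$ in $L^1_{loc}(W)$ by (5).

Mollification commutes with $A$. Its commutator with the drift is
$$b\cdot\nabla(f*\rho_\varepsilon)-(b\cdot\nabla f)*\rho_\varepsilon=\int f(y)\,(b(\cdot)-b(y))\cdot\nabla\rho_\varepsilon(\cdot-y)\,dy+(f\operatorname{div}b)*\rho_\varepsilon .$$
Since $b$ is Lipschitz, this operator on $f$ is bounded on $L^1$ uniformly in $\varepsilon$. It tends to $0$ in $L^1$ for $f\in C_c^\infty$, hence for all $f\in L^1$. So $L(h_k*\rho_\varepsilon)\to Lh_k$ in $L^1_{loc}(W)$. We may therefore take $v_n=h_{k_n}*\rho_{\varepsilon_n}$, with $k_n$ large and then $\varepsilon_n$ small.

Put $S=|v_1|+\sum_n|v_{n+1}-v_n|$. Lemma 7 and (12) give $H_US\in L^1(U)$. Let $h^*=\lim v_n$ where a finite limit exists, and $h^*=0$ elsewhere. Then $|h^*|\le S$, and dominated convergence gives $H_Uv_n\to H_Uh^*$ wherever $H_US<\infty$. By (8) and (12), $G_U(\kappa-L)v_n\to0$ in $L^1(U)$. Now pass to the limit in (11). ∎

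*Proof of Theorem 2.* By Theorem 1, the measure $\mu=\mu_0+\sigma_K+\lambda^-$ is positive, and
$$(\kappa-L)u=\beta-\lambda^+\ \text{ in }D,\qquad\text{where }\beta=\mu+\kappa u\,dx.$$
The potentials $p=G(\beta|_W)$ and $q=G(\lambda^+|_W)$ are integrable by (8). By (10), Lemma 8 applies to $h=u-p+q$, which we set to $0$ where $p+q=\infty$.

Let $h_\pm$ equal $H_U[(h^*)^\pm]$ in $U$ and $(h^*)^\pm$ outside $U$. Put
$$u_1=h_++p,\qquad u_2=h_-+q.$$
Then $u=u_1-u_2$ a.e. in $\mathbb R^d$. By (F3), $u_1$ and $u_2$ are finely continuous and q.e. finite in $U$. For open $V\Subset U$, the strong Markov property gives $H_Vh_\pm=h_\pm$ in $V$. Hence, by (9),
$$u_1=H_Vu_1+G_V\beta,\qquad u_2=H_Vu_2+G_V\lambda^+\qquad\text{in }V.\tag{13}$$

By (F1), the functions $u_1-u_2$ obtained from different choices of $U,W,\kappa$ agree q.e. on the intersections of the sets $U$, and are nonnegative q.e. there. Exhausting $D$ by a sequence of sets $U$, we obtain a single version $\tilde u\ge0$ of $u$ that is finite and finely continuous q.e. in $D$.

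For each choice, $\tilde u=u_1-u_2$ q.e. in $U$ and a.e. in $\mathbb R^d$. Subtracting the identities (13) and using (F2), we get
$$\tilde u+G_V^\kappa\lambda^+=H_V^\kappa\tilde u+G_V^\kappa\mu+\kappa G_V^\kappa u\quad\text{q.e. in }V.\tag{14}$$
Potentials of finite measures are finite q.e. by (8) and (F3), so (14) is the asserted formula. ∎

## 6. Proof of Theorem 3

Fix an open $V\Subset D$ and $\kappa>\kappa_0$. On nonnegative functions on $V$, put
$$T=\kappa G_V^\kappa,\qquad\hat T=\kappa\hat G_V^\kappa,\qquad M=I+\kappa G_V^0=\sum_{n\ge0}T^n.$$
The last equality holds because $T^n$ samples the killed process at the $n$-th point of an independent Poisson process of rate $\kappa$.

**Step 1: $\sup_{x\in V}\mathbb E_x\tau_V<\infty$.** The sets
$$\{x:\mathbb P(X_t^x\notin\overline V\text{ for some }t<n)>\tfrac12\}$$
increase with $n$. They are open because $X^x_t$ is continuous in $x$. They cover $\overline V$, by the exit hypothesis for a slightly larger set. So one of them contains $\overline V$. For that $n$, the Markov property gives $\mathbb P_x(\tau_V>kn)\le2^{-k}$ for all $k$.

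**Step 2: $M$ is bounded on $L^1(V)$.** We claim that there is a constant $C$ with
$$\sup\hat Tf\le\tfrac12\sup f+C\|f\|_1\qquad\text{for all bounded Borel }f\ge0\text{ on }V.\tag{15}$$
If not, since $\hat T1$ is bounded, there are $0\le f_n\le1$ with $\|f_n\|_1\le2^{-n}$ and $\sup\hat Tf_n>\frac12$. The functions $F_n=\sup_{k\ge n}f_k$, extended by zero, decrease to $0$ a.e. By (H) and Dini's theorem, $\kappa\hat G^\kappa F_n\to0$ uniformly on $\overline V$. This contradicts $\hat Tf_n\le\kappa\hat G^\kappa F_n$.

Now let $g_n=\sum_{k=0}^n\hat T^k1$. It is bounded, and $g_n\le1+\hat Tg_n$. By duality and Step 1, $\|g_n\|_1\le\|M1\|_1<\infty$. So (15) gives $\sup g_n\le2+2C\|M1\|_1$. Since $\int_VMf=\lim_n\int_Vfg_n$ for $f\ge0$, the operator $M$ is bounded.

In particular, $G_V^0u$ and $G_V^0\lambda^+=MG_V^\kappa\lambda^+$ are integrable, hence finite q.e. by (F3). Exhausting $D$ shows that $N$ is polar.

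**Step 3: removing $\kappa$.** The Markov property and the identity $e^{-\kappa\tau}+\kappa\int_0^\tau e^{-\kappa(\tau-t)}dt=1$ give $MH_V^\kappa=H_V^0$. Applying $M$ to (14), we obtain
$$\tilde u+\kappa G_V^0u+G_V^0\lambda^+=H_V^0\tilde u+G_V^0\mu+\kappa G_V^0u\quad\text{q.e. in }V.$$
We may cancel $\kappa G_V^0u$, which is finite q.e. Thus (14) also holds for $\kappa=0$.

**Step 4: from q.e. to everywhere.** For each $V$, and for $\kappa=0$ or $\kappa>\kappa_0$, write (14) as $\tilde u+r=s$, where $r=G_V^\kappa\lambda^+$. Both $r$ and $s$ are finely continuous in $V$, so $r\le s$ everywhere by (F1). On the finely open set $\{r<\infty\}$, the function $s-r$ is finely continuous and equals $\tilde u$ q.e.

By (F1), these functions agree on overlaps as $V$ and $\kappa$ vary. By monotonicity in $V$ and $\kappa$, countably many of the sets $\{r<\infty\}$ cover their union. Define $\hat u=s-r$ on this union and $\hat u=\tilde u$ elsewhere. This Borel version has the asserted fine continuity.

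Since $\hat u=\tilde u$ q.e., (F2) gives $H_V^0\hat u=H_V^0\tilde u$. So the equality in (2) holds where $G_V^0\lambda^+<\infty$. Elsewhere, and in particular on $N$, both sides are infinite because $r\le s$. Consequently the values of $\hat u$ on the polar set $N$ do not affect the equality.

Finally, $\mu\ge0$, $\hat u\ge0$, and $X_{\tau_V}\in D\setminus V$ on $\{\tau_V<\tau_D\}$. This gives the inequality in (2). ∎
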